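\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\vb{\mathbf{b}}
\def\one{\mathbf{1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title[The hypercube and polynomially large cliques]{The Ramsey number of the hypercube and a polynomially large clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n_0(s)$ be the least integer such that the Ramsey number of the clique and the hypercube satisfies $r(K_s,Q_n)=(s-1)(2^n-1)+1$ for all $n\ge n_0(s)$. Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan gave a tower-type bound on $n_0(s)$, and asked for its true rate of growth. We show that it is polynomial: $s/11\le n_0(s)\le s^{3+o(1)}$ for large $s$. We also show that any bound of the form $n_0(s)\le s^{2-\eps}$ would settle Erd\H{o}s's problem on $r(K_s,C_4)$.
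\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ramsey number} $r(G,H)$ is the least $N$ for which no red-blue colouring of $K_N$ avoids both a blue $G$ and a red $H$. Exact values are rare, and many of those we know concern a clique and a much larger sparse graph. In this paper we determine $r(K_s,Q_n)$, where $Q_n$ is the $n$-dimensional hypercube, for cliques of size up to $n^{1/3-o(1)}$.

If $H$ is connected, then $s-1$ red cliques of size $v(H)-1$, joined to each other in blue, show that $r(K_s,H)\ge(s-1)(v(H)-1)+1$. Chv\'atal~\cite{Ch} proved that equality holds for trees, and Burr and Erd\H{o}s~\cite{BE} asked which other sparse graphs have this property. Nikiforov and Rousseau~\cite{NR} and Allen, Brightwell and Skokan~\cite{ABS} established it for wide classes of graphs that expand poorly. The hypercube, one of the cases proposed in~\cite{BE}, lies outside these classes.

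Conlon, Fox, Lee and Sudakov~\cite{CFLS} showed that $r(K_s,Q_n)=O_s(2^n)$. Fiz Pontiveros, Griffiths, Morris, Saxton and Skokan~\cite{FGMSS} then proved that
\begin{equation}\label{eq:main}
r(K_s,Q_n)=(s-1)(2^n-1)+1
\end{equation}
for fixed $s$ and large $n$. Write $n_0(s)$ for the least integer such that~\eqref{eq:main} holds for all $n\ge n_0(s)$. Their argument bounds $n_0(s)$ by a tower of height about $s^{2s}$, and they raised the problem of determining it. We know of no later improvement of this bound, although there has been major progress nearby: a recent preprint~\cite{OA} proves that $r(Q_n,Q_n)=O(2^n)$, and a general theorem of Dragani\'c and Sudakov~\cite{DS} gives $r(K_s,Q_n)\le2^{n+1}r(K_s,K_{4n})^2$ for all $s\ge2$. Our main result replaces the tower by a polynomial.

\begin{thm}\label{thm:main}
There is a constant $C$ such that~\eqref{eq:main} holds whenever $s\ge2$ and $n\ge Cs^3(\log s)^{60}$.
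\end{thm}

A polynomial is necessary, and there is an obstacle to lowering its degree below two.

\begin{thm}\label{thm:lower}
$(a)$ If $n$ is sufficiently large and $s\ge11n$, then~\eqref{eq:main} is false.

$(b)$ There is a constant $c>0$ such that $r(K_s,Q_n)\ge c\cdot r(K_s,C_4)\cdot2^n/\sqrt n$ for all $s,n\ge2$.
\end{thm}

Thus $\log n_0(s)=\Theta(\log s)$. By part~$(b)$ we have $r(K_s,C_4)=O\big(s\sqrt{n_0(s)}\big)$, so a bound $n_0(s)\le s^{2-\eps}$ would give $r(K_s,C_4)=O(s^{2-\eps/2})$. Whether any such power saving holds is a problem of Erd\H{o}s~\cite{E81} which is still open (see~\cite{CF}). The natural target is therefore $n_0(s)\le s^{2+o(1)}$, and we have not been able to reach it. We have not tried to optimize the power of the logarithm.

As in~\cite{CFLS,FGMSS}, we place most of the cube in sets that are almost entirely red, but we join these sets in a different way. Suppose first that the red graph is a blow-up, with cliques as parts, of a graph of density $p$. Fix a vertex of large degree, cut the cube into many small cells, and send the odd vertices of each cell to the part of a random neighbour of the fixed vertex. An even vertex that touches $k$ cells must go to a common neighbour of $k$ random parts, and we can count on only about a $p^k$-fraction of the vertices being available. Since the cube expands poorly, the cells can be chosen so that for $k\ge2$ far less than a $p^{k-1}$-fraction of the cube touches $k$ of them. This leaves enough room.

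A general colouring is not a blow-up. However, we shall show that if it has no blue $K_s$, then either it contains an almost red set of size nearly $2^n$, or many red edges are covered by a few rectangles which are almost entirely red. In the second case we carry out the plan above, and then replace each random vertex by its conditional distribution given the rectangles in which its edges lie. This does not change the expected load on any vertex, and makes almost all of the relevant pairs red. It fails on an exponentially small part of the cube, which we reroute into a single almost red set.

Section~\ref{sec:structure} proves the dichotomy, Section~\ref{sec:cells} constructs the cells, and Section~\ref{sec:embed} carries out the embedding. We deal with the large almost red set and prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

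\subsection*{Notation}
Logarithms are to base $2$, implicit constants are absolute, and we ignore rounding where it is harmless. In Sections~\ref{sec:structure}--\ref{sec:proof} we assume that $n$ is sufficiently large, and write
$$\ell=\log n,\qquad \gamma=\ell^{-2},\qquad \delta=\ell^{-4}.$$
In the cube, $N(x)$ is the neighbourhood of $x$ and $B(x,j)$ is the ball of radius $j$ around $x$. A vertex is \emph{even} or \emph{odd} according to its coordinate sum.

In a two-coloured complete graph $G$, we write $G_R$ for the red graph and $N_B(v)$ for the blue neighbourhood of $v$. Pairs of vertices are ordered, and a pair $(v,v)$ is not blue. A \emph{rectangle} is a set of pairs $R=S\times S'$, and $e_B(R)$ is the number of blue pairs in it. For probability measures $\mu,\nu$ on $V(G)$, let $d_B(\mu,\nu)$ be the probability that independent samples from $\mu$ and $\nu$ form a blue pair. A set $U$ is a \emph{near-clique} if $|N_B(v)\cap U|\le n^{-20}|U|$ for every $v\in U$. Deleting the vertices with more than $n^{-21}|S|$ blue neighbours in $S$ shows that
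\begin{equation}\label{eq:clean}
\text{if }e_B(S\times S)\le n^{-25}|S|^2,\text{ then $S$ contains a near-clique of size at least }(1-n^{-4})|S|.
\end{equation}

\section{A structure theorem for $K_s$-free colourings}\label{sec:structure}

In this section we find the structure into which we shall embed the cube.

\begin{defn}\label{def:frame}
Let $G$ be a two-coloured complete graph on $N$ vertices, where $2^n\le N\le n2^n$. A \emph{$(p,h,d)$-frame} in $G$ consists of:
\begin{itemize}
\item[$(a)$] a family $\U$ of disjoint near-cliques, called \emph{pieces}, each of size at least $2^{-h}N$;
\item[$(b)$] a set $\A$ of at least $\delta N$ vertices and, for each $a\in\A$, a set $\Gamma(a)\subset\bigcup_{U\in\U}U$ of size exactly $pN\ge(1+\gamma)2^n$;
\item[$(c)$] a family $\R$ of at most $2^d$ rectangles, covering every pair $(a,b)$ with $a\in\A$ and $b\in\Gamma(a)$, such that $\sum_{R\in\R}e_B(R)\le2^{-h\ell^2}N^2$.
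\end{itemize}
\end{defn}

\begin{prop}\label{prop:structure}
Let $s\ge3$ and $s^3\ell^{60}\le n$, and let $G$ be a two-coloured complete graph on $N=(s-1)(2^n-1)+1$ vertices with no blue $K_s$. Then $G$ contains either a near-clique of size at least $(1-12\gamma)2^n$, or a $(p,h,d)$-frame with $h=2\ell^{11}ps$ and $d=\ell^{24}(ps)^2$.
\end{prop}

It is important that $h$ and $d$ shrink with $p$. To achieve this, we keep only those red pairs that can be covered by suitable rectangles. If many vertices still have large degree, then we have a frame. If not, we repeat the process on the sparser graph, using fewer rectangles. A weighted count of tuples shows that each of these graphs has few independent sets of size about $s$, and for the last graph this forces a large near-clique.

Fix $G$ as in the proposition. Let $p^*=\lceil(1+\gamma)2^n\rceil/N$, and let $I$ be minimal with $2^Ip^*\ge1$, so that $1\le I\le\ell/2$. For $0\le i\le I$, set $p_i=2^{I-i}p^*\ge1/s$ and
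$$h_i=\ell^{11}p_is,\quad\ \beta_i=5\ell^2h_i,\quad\ \Theta_i=\beta_ip_i,\quad\ d_i=\ell^{10}\Theta_is,\quad\ t_i=s+2i\lfloor\delta s\rfloor.$$
Note that $t_I-1\le(1+\gamma)(s-1)$. For a set $E$ of pairs, let $\overline E$ be its complement. For a function $f$ on a set of vertices, extended by zero, write $f(E)=\sum_{(u,v)\in E}f(u)f(v)$.

Let $V_0=V(G)$, and let $G_0$ be the set of pairs that are not blue. A \emph{chain of length $i$} consists of sets $V_0\supset\dots\supset V_i$ and symmetric sets of pairs $G_0\supset\dots\supset G_i$, with $G_j\subset V_j\times V_j$, such that:
\begin{itemize}
\item[$(i)$] $|V_j|\ge(1-2j\delta)N$, and every vertex has at most $p_jN$ neighbours in $G_j$, for $j\le i$;
\item[$(ii)$] $f(G_j\setminus G_{j+1})\le2^{\beta_j/4}f(\overline{G_j})+2^{-d_j}N^2$ for every $j<i$ and $f\colon V_{j+1}\to[0,1]$.
\end{itemize}
Given such a chain, let $\phi_i(u,v)=\max\{1/p_j: j\le i,\ (u,v)\in G_j\}$, with $\phi_i=0$ on blue pairs. By~$(i)$,
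\begin{equation}\label{eq:phi}
\sum_v\phi_i(u,v)\le(i+1)N\le\ell N\qquad\text{for every }u.
\end{equation}
For $W\subset V_i$ and a symmetric set $H\subset G_i$, define
$$Z_i(W,H,t,\Theta)=\Ex\prod_{1\le j<k\le t}\one\big[(v_j,v_k)\notin H\big]\,2^{-\Theta\phi_i(v_j,v_k)},$$
where $v_1,\dots,v_t$ are independent and uniform in $W$. This is non-increasing in $t$. The first lemma says that pairs which are `dominated' by $\overline{G_i}$ can be forbidden at little cost.

\begin{lemma}\label{lem:step}
Given a chain of length $i<I$, let $W$ and $H$ be as above, with $|W|\ge\delta N$. Let $\Theta=\beta p_i$, where $\beta\ge10\ell$. Suppose that $Z_i(W,H,t_{i+1},\Theta)\ge2^{-M\Theta s^2}$, and that
\begin{equation}\label{eq:dom}
f(G_i\setminus H)\le2^{\beta/4}f(\overline{G_i})+2^{-M\Theta s/\delta}N^2
\end{equation}
for every $f\colon W\to[0,1]$. Then $Z_i(W,G_i,t_i,\Theta)\ge2^{-(M+1)\Theta s^2}$.
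\end{lemma}

\begin{proof}
Write $Z(t)=Z_i(W,H,t,\Theta)$. There are at least $\delta s$ values $t\in\{t_i,t_i+2,\dots,t_{i+1}\}$, and the product of their ratios $Z(t)/Z(t-2)$ is at least $Z(t_{i+1})$. So one of them satisfies $Z(t)\ge2^{-M\Theta s/\delta}Z(t-2)$.

Fix $v_3,\dots,v_t$. The factors involving exactly one of $v_1$ and $v_2$ multiply to $f(v_1)f(v_2)$ for some $f\colon W\to[0,1]$. The factor of $(v_1,v_2)$ is zero on $H$, equals $2^{-\beta}$ on $G_i\setminus H$, and is at least $2^{-\beta/2}$ outside $G_i$. Applying~\eqref{eq:dom} and averaging over $v_3,\dots,v_t$, we see that the tuples with $(v_1,v_2)\in G_i$ contribute at most
$$2^{-\beta/4}Z(t)+2^{-\beta}\delta^{-2}2^{-M\Theta s/\delta}Z(t-2)\le Z(t)/t^2$$
to $Z(t)$. By symmetry, at least half of $Z(t)$ comes from tuples with no pair in $G_i$. Hence $Z_i(W,G_i,t_i,\Theta)\ge Z(t)/2\ge Z(t_{i+1})/2$, and the lemma follows since $\Theta s^2\ge1$.
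\end{proof}

\begin{lemma}\label{lem:chain}
Given a chain of length $i\le I$, a set $W\subset V_i$ with $|W|\ge\delta N$, and $0<\Theta\le\Theta_i$, we have $Z_i(W,G_i,t_i,\Theta)<2^{-(\ell^6-i)\Theta s^2}$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ the left-hand side is zero, since there is no blue $K_s$. Suppose the bound fails for $i+1$ and some $\Theta\le\Theta_{i+1}\le\Theta_i$. Since $\Ex[\xi^q]\ge\Ex[\xi]^q$ for $\xi\ge0$ and $q\ge1$, we get
$$Z_i(W,G_{i+1},t_{i+1},\Theta_i)=Z_{i+1}(W,G_{i+1},t_{i+1},\Theta_i)\ge2^{-(\ell^6-i-1)\Theta_is^2}.$$
By~$(ii)$, Lemma~\ref{lem:step} applies with $H=G_{i+1}$, $\beta=\beta_i$ and $M=\ell^6-i-1$. Its conclusion contradicts the bound for $i$.
\end{proof}

We use this bound twice. The first application supplies the pieces of the frame, and is in the spirit of the Erd\H{o}s--Szemer\'edi theorem~\cite{ES}.

\begin{lemma}\label{lem:pieces}
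Given a chain of length $i<I$, every $W\subset V_i$ with $|W|\ge\delta N$ contains a near-clique of size at least $2^{-h_i}N$.
\end{lemma}

\begin{proof}
Let $H=\emptyset$, $\beta=100\ell$, $\Theta=\beta p_i$ and $M=2\ell^5$. By~\eqref{eq:phi}, the average of $\phi_i$ on $W\times W$ is at most $\ell^5$, so Jensen's inequality gives $Z_i(W,\emptyset,t_{i+1},\Theta)\ge2^{-M\Theta s^2}$. The conclusion of Lemma~\ref{lem:step} would contradict Lemma~\ref{lem:chain}, so~\eqref{eq:dom} fails for some $f$. Put each $v\in W$ into a set $S$ independently with probability $f(v)$. Taking expectations over the pairs of distinct vertices, we find a set $S$ with
$$|S|^2>n^{25}e_B(S\times S)+2^{-h_i/2}N^2-N.$$
Now apply~\eqref{eq:clean}.
\end{proof}

The second application adapts the proof of Fajtlowicz's bound on the independence number~\cite{Fa}.

\begin{lemma}\label{lem:last}
If there is a chain of length $I$, then there is a near-clique of size at least $(1-12\gamma)2^n$.
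\end{lemma}

\begin{proof}
Suppose not. Call $(v_1,\dots,v_t)\in V_I^t$ \emph{good} if it has no pair in $G_I$ and $\sum_{j<k}\phi_I(v_j,v_k)\le3t\ell^4s$. Let $g_t$ be the number of good $t$-tuples. We claim that $g_{t+1}\ge n^{-28}Ng_t$ for $0\le t<t_I$.

Given a good $t$-tuple, call $v\in V_I$ \emph{cheap} if $\sum_j\phi_I(v_j,v)\le\ell^4s$. By~$(i)$ and~\eqref{eq:phi}, at least $(1-2\gamma)N$ vertices are cheap. If at least $\gamma N$ of them have no $G_I$-neighbour in the tuple, then appending any one of these gives a good $(t+1)$-tuple.

Otherwise, counting the $G_I$-edges at $v_1,\dots,v_t$ shows that at least $2(1-3\gamma)N-tp_IN$ cheap vertices are $G_I$-adjacent to exactly one entry. So for some $j$, the set $S$ of cheap vertices adjacent to the $j$th entry and no other has size
$$|S|\ge2(1-3\gamma)N/t-p_IN\ge(1-11\gamma)2^n.$$
By~\eqref{eq:clean}, more than $n^{-25}|S|^2\ge n^{-26}N^2$ pairs $(u,v)\in S\times S$ are blue. Deleting $v_j$ and appending such a pair gives a good $(t+1)$-tuple, since $\phi_I(u,v)=0$.

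Each $(t+1)$-tuple arises at most once in the first way and at most $tN$ times in the second, and the claim follows. Hence $Z_I(V_I,G_I,t_I,1/s)\ge n^{-28t_I}2^{-3t_I\ell^4}\ge2^{-7\ell^4s}$, contradicting Lemma~\ref{lem:chain}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
By Lemma~\ref{lem:last}, it suffices to show that a chain of length $i<I$ either extends or yields a frame. By Lemma~\ref{lem:pieces}, there is a family $\U$ of disjoint near-cliques of size at least $2^{-h_i}N$ whose union $V'$ covers all but $\delta N$ vertices of $V_i$.

Start with $H=\emptyset$ and $\R=\emptyset$. As long as some rectangle $R=S\times S'\subset V'\times V'$ satisfies
$$|R\cap(G_i\setminus H)|>2^{\beta_i/4}|R\cap\overline{G_i}|+2^{-d_i}N^2,$$
add $S\times S'$ and $S'\times S$ to $\R$, and add their pairs in $G_i$ to $H$. The sets on the left-hand side are disjoint for different steps. So there are at most $2^{d_i}$ steps, and $\sum_{R\in\R}e_B(R)\le2^{1-\beta_i/4}N^2\le2^{-h_i\ell^2}N^2$. At the end the reverse inequality holds for every rectangle. By linearity, $f(G_i\setminus H)\le2^{\beta_i/4}f(\overline{G_i})+2^{-d_i}N^2$ for every $f\colon V'\to[0,1]$.

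Let $p=p_{i+1}$, and let $\A$ be the set of vertices with at least $pN$ neighbours in $H$. If $|\A|\ge\delta N$, let $\Gamma(a)$ consist of $pN$ of these neighbours. This gives the required frame, since $h_i=2\ell^{11}ps$ and $d_i+1\le\ell^{24}(ps)^2$. Otherwise we extend the chain by setting $V_{i+1}=V'\setminus\A$ and $G_{i+1}=H\cap(V_{i+1}\times V_{i+1})$.
\end{proof}

\section{A partition lemma for the hypercube}\label{sec:cells}

We need cells with two competing properties. Few vertices should touch more than one cell, and a cell must be very small if many cells meet near it. We therefore use a sequence of increasingly fine partitions, and pass to a finer one only on a very small part of the cube.

Suppose we are given partitions $\P_0,\dots,\P_T$ of $Q_n$, and a \emph{level} $\tau(x)\in\{0,\dots,T+1\}$ for each vertex $x$. Write $c_u(x)$ for the \emph{cell} of $\P_u$ containing $x$; cells from different partitions are regarded as distinct. Call $x$ \emph{shallow} if it has a neighbour of level less than $T$, and in this case set
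$$g(x)=\big\{c_u(z)\,:\,z\in B(x,1),\ u\in\tau(N(x))\big\}.$$
Call $x$ \emph{$j$-inner} if $B(x,j)$ has level $0$ throughout and lies in one cell of $\P_0$. Let $D_u=2^u\lceil\ell^2\rceil$.

\begin{prop}\label{prop:cells}
Let $1/n\le p\le1$ and $h,\kappa\ge\ell^2$, with $h\kappa\le p^2n/\ell^{19}$. Then there are $T\ge1$ with $D_T=O(h)$, partitions $\P_0,\dots,\P_T$ and levels $\tau$ with the following properties.
\begin{itemize}
\item[$(a)$] If $z\in B(x,10)$, then $|\tau(x)-\tau(z)|\le1$.
\item[$(b)$] If $B(x,2)$ contains a vertex of level $u\le T$, then $|c_u(x)|\le2^{n-\kappa D_u/50}$.
\item[$(c)$] We have $|g(x)|=O(D_{\tau(x)})$, and $g$ takes $O(D_{\tau(y)})$ values on the shallow neighbours of any vertex $y$.
\item[$(d)$] At most $2^{n-9h}$ vertices have level at least $T$, and $O(p\ell^{-7}2^n)$ vertices are not $7$-inner.
\item[$(e)$] The sum of $(1000/p)^{|g(x)|}$ over the shallow $x$ that are not $7$-inner is $O(p^{-1}\ell^{-7}2^n)$.
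\end{itemize}
\end{prop}

The building block is the following lemma, which uses the standard device of carving out random balls.

\begin{lemma}\label{lem:islands}
There is a constant $c>0$ such that, if $w$ is large and $\log w\le\kappa\le cw$, then there is a family of subsets of $Q_w$, called \emph{islands}, with the following properties.
\begin{itemize}
\item[$(i)$] Each island has size at most $2^{w-\kappa}$, and distinct islands are at distance at least $5$.
\item[$(ii)$] The union of the islands has density at least $1/16$, and the vertices within distance $2$ of it have density at most $1/4$.
\item[$(iii)$] The \emph{coast}, that is, the set of $x$ such that $B(x,7)$ meets both an island and its complement, has density $O(\sqrt{\kappa/w})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q(\rho)$ be the density of a ball of radius $\rho$. For $w/2-2\sqrt{\kappa w}\le\rho\le w/2-\sqrt{\kappa w}$, standard binomial estimates give $2^{-18\kappa}\le q(\rho)\le2^{-\kappa}$. By the pigeonhole principle, there are $\zeta=\Theta(\sqrt{\kappa/w})$ and $\rho$ such that $q:=q(\rho+12)\le(1+\zeta)q(\rho-8)$ and $q\le2^{-\kappa}$. If $c$ is small then $\zeta\le1/10$.

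Choose $M=\lfloor1/(4q)\rfloor$ centres independently and uniformly. The island of a centre consists of the vertices at distance at most $\rho$ from it and at least $\rho+5$ from all other centres. Then~$(i)$ and the second part of~$(ii)$ always hold. A given vertex lies in an island with probability at least $Mq(\rho)(1-Mq)\ge1/8$. It lies on the coast only if its distance from some centre is in $(\rho-8,\rho+12]$, which has probability at most $M\zeta q\le\zeta/4$. So in some outcome the density of the islands, minus $1/(4\zeta)$ times that of the coast, is at least $1/16$. This outcome is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Let $T$ be minimal with $D_{T-1}\ge1000h$, and let $\lambda=p\ell^{-9}$. Choose $w=O(\kappa/\lambda^2)$ so that Lemma~\ref{lem:islands} gives a coast of density at most $\lambda$. For each $u\le T$ take $D_u$ blocks of $w$ coordinates, all disjoint. This uses $O(h\kappa\ell^{18}/p^2)<n$ coordinates. In each block, the \emph{position} of $x\in Q_n$ is the island containing its projection, or `none'. Two vertices lie in the same cell of $\P_u$ if their positions agree in all $D_u$ blocks belonging to $u$.

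Let $m_u(x)$ and $e_u(x)$ be the numbers of these blocks in which $x$ lies in an island and on the coast, respectively. Let $\tau(x)$ be the least $t\ge0$ such that
$$m_u(x)\ge D_u/40+10(u-t)\qquad\text{for all }t\le u\le T.$$
If this holds for $x$ and $t$, then it holds for every $z\in B(x,10)$ and $t+1$. This proves~$(a)$. In~$(b)$ we have $m_u(x)\ge D_u/40-2\ge D_u/50$, and the bound follows from Lemma~\ref{lem:islands}$(i)$.

A ball of radius $2$ meets at most one island in each block. So $B(x,1)$ meets at most $1+e_u(x)$ cells of $\P_u$, and by~$(a)$ the set $\tau(N(x))$ consists of one or two consecutive integers. This bounds $|g(x)|$. Moreover, $g(x)$ is determined by $\tau(N(x))$ together with, in each block of those levels, the position of $x$ and the set of positions on $B(x,1)$. For $x\in N(y)$, the data of $x$ and $y$ differ in at most one block, and there are at most four possibilities in that block. This proves~$(c)$.

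Now let $x$ be uniformly random, so that the blocks are independent, and write $K=1000/p$. Note that $\lambda KD_0=o(1)$. Let $\E_u$ be the event that $m_u(x)\le D_u/35$. If some vertex of $B(x,1)$ has level at least $v\ge1$, then $\E_u$ holds for some $u\ge v-1$. For $1\le v\le T$ and $u\ge v-1$ we have $\one_{\E_u}\le2^{D_u/35-m_u(x)}$ and $D_{v-1}+D_v\le3D_u$, so
\begin{equation}\label{eq:tilt}
\Ex\big[\one_{\E_u}K^{e_{v-1}(x)+e_v(x)}\big]\le2^{D_u/35}\big(31/32+\lambda K\big)^{D_u}(1+\lambda K)^{3D_u}\le2^{-D_u/100}.
\end{equation}
In particular $\Pr(\tau(x)\ge v)\le2^{1-D_{v-1}/100}$, which gives the first part of~$(d)$. A vertex that is not $7$-inner either has $e_0(x)\ge1$, or is within distance $7$ of a vertex of positive level. This has probability at most $D_0\lambda+n^72^{1-D_0/100}=O(p\ell^{-7})$, which gives the second part.

For~$(e)$, suppose first that $\tau(N(x))=\{0\}$. Then $K^{|g(x)|}\le K+K(K^{e_0(x)}-1)$, and $\Ex[K^{e_0(x)}-1]=O(D_0\lambda K)=O(\ell^{-7})$. Together with~$(d)$, this bounds the contribution of such vertices. If instead $\max\tau(N(x))=v\ge1$, then $|g(x)|\le2+e_{v-1}(x)+e_v(x)$. By~\eqref{eq:tilt} these vertices contribute $O(K^22^{n-D_0/100})$ in total, which is negligible.
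\end{proof}

\section{Embedding with a frame}\label{sec:embed}

The aim of this section is to prove the following proposition.

\begin{prop}\label{prop:embed}
If $G$ has a $(p,h,d)$-frame with $\ell^2\le h\le d/\ell^2$ and $hd\le p^2n/\ell^{20}$, then $Q_n\subset G_R$.
\end{prop}

Throughout the section we fix such a frame, and write $V=V(G)$. We shall assign to each vertex of the cube a probability measure on $V$, so that the following lemma applies.

\begin{lemma}\label{lem:hall}
Let $(\mu_x)_{x\in Q_n}$ be probability measures on $V$ such that $\mu_x(v)\le n^{-10}$ and $\sum_x\mu_x(v)\le1-1/n$ for all $v$, and $d_B(\mu_x,\mu_y)\le n^{-10}$ for every edge $xy$. Then $Q_n\subset G_R$.
\end{lemma}

\begin{proof}
Independently put each $v$ into $V^0$ with probability $q_0(v)=\frac1{2n}+\sum_{x\text{ even}}\mu_x(v)$, and into $V^1$ with the remaining probability $q_1(v)$. For $x$ of parity $i$, let $\mu_x'(v)=\mu_x(v)\one[v\in V^i]/q_i(v)$. Then $\mu'_x\le2n\mu_x$ and $\sum_x\mu'_x(v)\le1-\frac1{2n}$. By Hoeffding's inequality, we may assume that each $\mu'_x$ has total mass at least $1-\frac1{4n}$. Hence, if we delete mass at most $\frac1{4n}$ from each $\mu'_x$ in one parity class, then the supports of these measures satisfy Hall's condition.

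For odd $y$, delete those $v$ with $\mu_x(N_B(v))>n^{-4}$ for some $x\in N(y)$. By Markov's inequality they have $\mu'_y$-mass at most $2n^{-4}$, so we can embed the odd vertices in $V^1$. For even $x$, delete the blue neighbours of the images of $N(x)$. They have $\mu'_x$-mass at most $2n^{-2}$, so we can embed the even vertices in $V^0$.
\end{proof}

The vertices that we reroute form a rare set, but this set is correlated with their images, and so could overload a few vertices of $G$. We avoid this by giving each of them two options, as in the `power of two choices'~\cite{ABKU}.

\begin{lemma}\label{lem:two}
Let $\pi$ be the uniform measure on a set $S_0$, and let $K\ge1$ and $0<\eta<1$. Let $\xi_1,\xi_2$ be random variables on a finite probability space such that $\Pr(\xi_i\in S)\le K\pi(S)$ and $\Pr(\xi_1,\xi_2\in S)\le K\pi(S)^2$ for all $S\subset S_0$. Let $\nu_i$ be the conditional law of $\xi_i$ given a $\sigma$-algebra $\F_i$, and let $\E$ be an event with $\Pr(\E)\le\eta^2$ on which $\nu_1(S_0)=\nu_2(S_0)=1$. Then there is a random probability measure $\nu$, defined on $\E$, such that always $\nu\le\nu_1/\eta$ or $\nu\le\nu_2/\eta$, and
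$$\Ex[\one_\E\,\nu(v)]\le4\eta K\pi(v)\qquad\text{for every }v\in S_0.$$
\end{lemma}

\begin{proof}
For $S\subset S_0$ we have $\Pr(\E,\ \xi_1,\xi_2\in S)\le\min\{\eta^2,K\pi(S)^2\}\le\eta K\pi(S)$. So every non-empty $S$ contains a vertex $v$ with $\Pr(\E,\ \xi_1,\xi_2\in S,\ v\in\{\xi_1,\xi_2\})\le2\eta K\pi(v)$. Order $S_0$ by repeatedly removing such a vertex. Let $\E_1$ be the part of $\E$ on which $\xi_1$ is no later than $\xi_2$, and let $\E_2=\E\setminus\E_1$. Then $\sum_i\Pr(\E_i,\ \xi_i=v)\le2\eta K\pi(v)$.

On $\E_i$, let $\nu$ be the law of $\xi_i$ given $\F_i$ and $\E_i$ if $\Pr(\E_i\mid\F_i)\ge\eta$, and let $\nu=\nu_i$ otherwise. Then $\nu\le\nu_i/\eta$, and $\Ex[\one_{\E_i}\nu(v)]\le\Pr(\E_i,\ \xi_i=v)+\eta\,\Pr(\xi_i=v)$.
\end{proof}

From now on $\pi$ is the uniform measure on $\A$. For a tuple $\vb$ of vertices, let
$$q(\vb)=\pi\{a\in\A:\vb\subset\Gamma(a)\}.$$
The next lemma is a form of dependent random choice (see~\cite{FS}). What matters in~$(a)$ is that each entry costs a factor of only $O(1/p)$.

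\begin{lemma}\label{lem:roots}
There are a piece $U_0$ and sets $X\subset U_0$ and $Y,Y^*$, all three contained in $\Gamma(a_1)$ for some $a_1\in\A$, with $|X|\ge2^{-2h}N$, $|Y|\ge p^2N/10$ and $|Y^*|\ge(1+\gamma/2)2^n$, such that the following hold.
\begin{itemize}
\item[$(a)$] If $\vb$ is uniform in $Y^{k_1}\times X^{k_2}$, where $k=k_1+k_2\ge1$, then $\Ex[1/q(\vb)]\le(1000/p)^k$. If moreover $k_2\ge1$, then $\Ex[1/q(\vb)^2]\le(1000/p^2)^k$.
\item[$(b)$] If $\vb$ is uniform in $Y\times Y^*$, then $\Ex[1/q(\vb)]\le(1000/p)^2$.
\item[$(c)$] Every piece $U$ that meets $Y^*$ satisfies $|U\cap Y^*|\ge n^{-2}|U|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\sum_bq(b)^2$, so that $M\ge p^2N$ by convexity. Given $a_1,a_2\in\A$ and a piece $U_0$, set $Y=\Gamma(a_1)\cap\Gamma(a_2)$ and $X=Y\cap U_0$. Choose $(a_1,a_2,U_0)$ with probability $\pi(a_1)\pi(a_2)|X|/M$. Let $Y^*$ be the union of those sets $\Gamma(a_1)\cap U$, with $U\in\U$, that have size at least $n^{-2}|U|$. Then~$(c)$ holds, and $|Y^*|\ge pN-n^{-2}N\ge\max\{(1+\gamma/2)2^n,pN/2\}$. Each of the inequalities
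$$|Y|\ge p^2N/10,\qquad|X|\ge p|\Gamma(a_2)\cap U_0|/10,\qquad|X|\ge p^2|U_0|/10$$
fails with probability at most $p^2N/(10M)\le1/10$. Let $\E$ be the event that all three hold.

We bound the expectation of $\one_\E$ times each average in the lemma. The weight $|X|$ cancels one normalizing factor, and for fixed $\vb$ the sum of $\pi(a_1)/q(\vb)$ over the $a_1$ with $\vb\subset\Gamma(a_1)$ is at most $1$. For the first average in~$(a)$ with $k_2\ge1$, we therefore get at most
$$\sum_{a_2,U_0}\frac{\pi(a_2)}M\cdot\frac{(pN)^{k_1}\,|\Gamma(a_2)\cap U_0|^{k_2}}{(p^2N/10)^{k_1}\,(p|\Gamma(a_2)\cap U_0|/10)^{k_2-1}}=\Big(\frac{10}p\Big)^{k-1}\frac{pN}M\le\Big(\frac{10}p\Big)^k.$$
If $k_2=0$, we sum over $U_0$ first, which gives the weight $|Y|$, and obtain the same bound. In the same way, for~$(b)$ we get at most $pN\cdot N/(M\cdot pN/2)\le2/p^2$. For the second average in~$(a)$, we sum over both $a_1$ and $a_2$ to cancel $q(\vb)^2$, and get at most
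$$\sum_{U_0}\frac1M\cdot\frac{N^{k_1}|U_0|^{k_2}}{(p^2N/10)^{k_1}(p^2|U_0|/10)^{k_2-1}}\le\Big(\frac{10}{p^2}\Big)^k.$$
By Markov's inequality, the probability that $\E$ holds but~$(a)$ or~$(b)$ fails is at most $\sum_{k\ge1}(2k+3)100^{-k}<1/10$.
\end{proof}

Fix these sets, and put
$$\theta=2^{-h\ell^2/5},\qquad\eta=\theta^{1/6}.$$
Apply Proposition~\ref{prop:cells} with $\kappa=C_0d$, where $C_0$ is an absolute constant chosen at the end of the section. No other constant depends on $C_0$. We now define the random objects from which the measures $\mu_x$ will be built.

\emph{Markers.} To each cell $c\in\P_u$ of size at most $2^{n-\kappa D_u/50}$ we attach four random vertices, called markers, all independent. The marker $b_c$ is uniform in $Y$ if $u<T$, and in $X$ if $u=T$. The markers $b_c^1$ and $b_c^2$ are uniform in $X$, and $b_c^*$ is uniform in $Y^*$. By Proposition~\ref{prop:cells}$(b)$, every cell used below has markers.

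An odd vertex is \emph{deep} if it has level $T+1$, and an even vertex is deep if it is not shallow. An odd vertex is \emph{central} if it is $6$-inner, and an even vertex is central if all its neighbours are. Let $y$ be odd and not deep, and let $c=c_{\tau(y)}(y)$. If $y$ is central, then its \emph{main marker} is $b_c^*$. Otherwise its main marker is $b_c$, and it also has the \emph{spare markers} $b_c^1$ and $b_c^2$.

\emph{Labels.} Let $x$ be even, and neither deep nor central. If $x$ has a central neighbour, then its \emph{main label} is $\{b_c,b_c^*\}$, where $c=c_0(x)$. Otherwise its main label is $\{b_c:c\in g(x)\}$, and it also has two \emph{spare labels}, a first and a second copy of $\{b_c,b_c^1,b_c^2:c\in g(x)\}$. Here a label is a set of names of markers, and different vertices may share a label. The main label of $x$ contains the main marker of each neighbour of $x$, and a spare label contains all the markers of each neighbour.

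\emph{Points and signatures.} Let $\Lambda$ be a label, and let $\vb$ be the tuple of values of its markers. If $q(\vb)\ge\theta$, let the \emph{point} $a_\Lambda$ be uniform in $\{a:\vb\subset\Gamma(a)\}$, independently for different labels given the markers. Otherwise set $a_\Lambda=\ast$.

For $b\in\Gamma(a)$, let $R(a,b)$ be the first rectangle of $\R$ containing $(a,b)$. The \emph{signature} $\rho_\Lambda$ records, for each marker $b\in\Lambda$, the rectangle $R=R(a_\Lambda,b)$ and the integer $j$ such that
$$2^{-j}\le\sigma_b\{b'\in\Gamma(a_\Lambda):R(a_\Lambda,b')=R\}<2^{1-j},$$
where $\sigma_b$ is the law of the marker. If $a_\Lambda=\ast$, then $\rho_\Lambda=\ast$. There are at most $3n2^d$ possibilities for each coordinate of a signature.

\emph{Candidates.} For a label $\Lambda$, let $\alpha_\Lambda$ be the conditional law of $a_\Lambda$ given $\rho_\Lambda$. For a marker $b$ of an odd vertex $y$, let $\nu_{y,b}$ be the conditional law of $b$ given the piece containing $b$ and the following data for each label of a neighbour of $y$: its point, its signature, and its markers other than $b$.

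Let $C_1$ be a sufficiently large absolute constant. An odd vertex $y$ that is not deep \emph{fails} if one of the following occurs for some label $\Lambda$ of a neighbour of $y$, or some marker $b$ of $y$:
\begin{itemize}
\item[(F1)] $a_\Lambda=\ast$;
\item[(F2)] $\alpha_\Lambda$ or $\nu_{y,b}$ has an atom larger than $2^{C_1dD_{\tau(y)}}/N$;
\item[(F3)] $b\in\Lambda$ and $d_B(\alpha_\Lambda,\nu_{y,b})>\theta^{1/2}$.
\end{itemize}

\begin{lemma}\label{lem:fail}
Each odd vertex fails with probability $O(n\theta^{1/2})$.
\end{lemma}

\begin{proof}
There are $O(n)$ choices of $\Lambda$ and $b$. By Proposition~\ref{prop:cells}$(c)$, both the size $k$ of a label and the number of distinct labels on $N(y)$ are $O(D_{\tau(y)})=O(h)$. By Lemma~\ref{lem:roots} and Markov's inequality, (F1) has probability at most $\theta(1000/p)^k\le\theta^{1/2}$. From now on we consider only outcomes in which~(F1) does not occur.

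For~(F2), note that $\Pr(\rho_\Lambda=\rho,\ a_\Lambda=u)\le\pi(u)/\theta$. The signatures of probability less than $\theta(3n2^d)^{-k}$ have total probability at most $\theta$. For all the others, the atoms of $\alpha_\Lambda$ are at most $2^{O(dk)}/N$.

Next consider $\nu_{y,b}$, and condition on the other markers. Suppose that $m$ of the labels on $N(y)$ contain $b$. The remaining data that depend on $b$ are its piece, the $m$ points, and one coordinate of each of the $m$ signatures. These have at most $\Omega=2^h(3n2^d|\A|)^m$ outcomes, each of which has probability at most $(\theta|\A|)^{-m}$ given any value of $b$. The outcomes of probability less than $\theta/\Omega$ have total probability at most $\theta$. For all the others, Bayes' rule gives
$$\nu_{y,b}(v)\le\sigma_b(v)(\theta|\A|)^{-m}\,\Omega/\theta\le2^{O(d(m+1))}/N.$$

For~(F3), let $\Lambda$ have markers $b_1=b,b_2,\dots,b_k$, with laws $\sigma_1,\dots,\sigma_k$. Since $\nu_{y,b}$ is conditioned on $\rho_\Lambda$, we have
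\begin{equation}\label{eq:blue}
\Ex\big[\one_{a_\Lambda\ne\ast}\,d_B(\alpha_\Lambda,\nu_{y,b})\big]=\sum_{\rho\ne\ast}\ \sum_{(u,v)\text{ blue}}\frac{\Pr(\rho,\,a_\Lambda=u)\,\Pr(\rho,\,b_1=v)}{\Pr(\rho)}.
\end{equation}
We compare this with the measure $\psi(a,\vb)=\pi(a)\prod_i\sigma_i(b_i)\one[b_i\in\Gamma(a)]$, which has total mass at most $1$ and satisfies $\Pr\le\psi/\theta$. Given $\rho=(R_i,j_i)_{i\le k}$, let $w_i(a)=\sigma_i\{b'\in\Gamma(a):R(a,b')=R_i\}$ if this lies in $[2^{-j_i},2^{1-j_i})$, and let $w_i(a)=0$ otherwise. Writing $R_1=S\times S'$, we have
$$\psi(\rho,\,a=u)=\pi(u)\prod_iw_i(u),\qquad\psi(\rho,\,b_1=v)\le2^{j_1}\sigma_1(v)\one[v\in S']\,\psi(\rho).$$
Now $2^{j_1}w_1(u)\le2\cdot\one[u\in S]$, and for given $u$ and $R_1$ this vanishes for all but one $j_1$. Also, for each $i\ge2$, the sum of $w_i(u)$ over $(R_i,j_i)$ is at most $1$. So the right-hand side of~\eqref{eq:blue}, with $\psi$ in place of $\Pr$, is at most
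$$2\sum_{R\in\R}\ \sum_{(u,v)\in R\text{ blue}}\pi(u)\sigma_1(v)\le2\theta^5\,2^{2h}/\delta\le\theta^4.$$
The signatures with $\Pr(\rho)<\theta\psi(\rho)$ contribute at most $\theta$ to~\eqref{eq:blue}, and the others contribute at most $\theta^{-3}\cdot\theta^4$. By Markov's inequality, (F3) has probability at most $2\theta^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Say that a cell $c\in\P_0$ is \emph{lost} if it contains a failing $2$-inner vertex. The labels on the neighbours of such a vertex are among the four that consist of markers of $c$ alone. So being lost is a union of $O(1)$ events, each of which is the failure of one vertex. Let $F$ consist of the failing vertices, together with all odd vertices of level $0$ in lost cells.

Call a vertex \emph{flat} if it is deep or within distance $1$ of $F$. Call it \emph{diverted} if it is not flat but is within distance $3$ of $F$, and \emph{ordinary} otherwise. By Lemma~\ref{lem:fail}, each vertex is within distance $3$ of $F$ with probability $O(n^4\theta^{1/2})\le\eta^2$.

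No $5$-inner vertex $x$ is diverted. Indeed, any $y\in F\cap B(x,3)$ is $2$-inner and lies in $c_0(x)$. This cell is therefore lost, and so $x$ is flat. It follows that every diverted vertex has spare markers or spare labels. We define $\mu_x$ as follows.
\begin{itemize}
\item If $x$ is flat, then $\mu_x$ is uniform on $U_0$.
\item If $x$ is ordinary, even and central, then $\mu_x$ is uniform on $U\cap Y^*$, where $U$ is the piece containing $b^*_{c_0(x)}$.
\item If $x$ is any other ordinary vertex, then $\mu_x$ is the candidate of its main marker or main label.
\item If $x$ is diverted, then $\mu_x$ is given by Lemma~\ref{lem:two}, applied to its two spare candidates and the event that $x$ is diverted.
\end{itemize}
In the last case, for odd $x$ we take $S_0=X$ and $K=1$. For even $x$ we take $S_0=\A$ and $K=(1000/p^2)^k=2^{O(h\ell)}$, where $k$ is the size of the spare labels. This is valid by Lemma~\ref{lem:roots}$(a)$, since given the markers, the two points are independent and each has law at most $\pi/q(\vb)$ on $\A$. We now check the hypotheses of Lemma~\ref{lem:hall}.

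\emph{Edges.} Let $xy$ be an edge, with $x$ even. If $y$ is flat, then so is $x$. If $x$ is flat, then $y$ is flat, or diverted, or of level $T$. In each case $\mu_y$ is supported on $U_0$, so $d_B(\mu_x,\mu_y)\le n^{-20}$. If $x$ is ordinary and central, then $\mu_y$ is supported on the piece that contains the support of $\mu_x$. So $d_B(\mu_x,\mu_y)\le n^{-18}$, by Lemma~\ref{lem:roots}$(c)$. In the remaining cases $y$ does not fail, and if $x$ is ordinary then so is $y$. Thus $\mu_x\le\alpha_\Lambda/\eta$ and $\mu_y\le\nu_{y,b}/\eta$ for some $\Lambda$ and $b\in\Lambda$. Hence $d_B(\mu_x,\mu_y)\le\eta^{-2}\theta^{1/2}=\eta\le n^{-10}$.

\emph{Atoms.} By~(F2), there is an absolute constant $C_2\ge1$ such that
\begin{equation}\label{eq:atoms}
\mu_x(v)\le2^{C_2dD_{\tau(x)}}/N
\end{equation}
for all $x$ and $v$. This is at most $2^{O(dh)-n}\le n^{-10}$.

\emph{Expected load.} Fix $v\in V$. The expectation of a conditional law is the unconditional law. Using this, Proposition~\ref{prop:cells}$(d)$ and~$(e)$, and $pN\ge2^n$, we bound the contributions to $\Ex\sum_x\mu_x(v)$.
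\begin{itemize}
\item The ordinary central vertices contribute at most $2^n/|Y^*|\le1-\gamma/3$.
\item The other ordinary odd vertices contribute at most $O(p\ell^{-7}2^n)/|Y|+2^{n-9h}/|X|=O(\ell^{-7})$.
\item The other ordinary even vertices are not $7$-inner, and for a main label $\Lambda$ we have $\Pr(a_\Lambda=v)\le(1000/p)^{|\Lambda|}/|\A|$. So they contribute $O(p^{-1}\ell^{-7}2^n)/|\A|=O(\ell^{-3})$.
\item The flat vertices contribute at most $(\eta^2+2^{1-9h})2^n/|U_0|\le2^{-h}$.
\item The diverted vertices contribute at most $\eta\cdot2^{O(h\ell)}\le2^{-h}$, by Lemma~\ref{lem:two}.
\end{itemize}
The total is at most $1-\gamma/4$.

\emph{Concentration.} Generate each point $a_\Lambda$ as the first admissible vertex in an independent random ordering of $\A$, and attach this ordering to one of the cells that occur in $\Lambda$. Let $\omega_c$ consist of the markers and orderings attached to $c$. The $\omega_c$ are independent. For $c\in\P_u$, the measure $\mu_x$ depends on $\omega_c$ only if $c$ meets $B(x,5)$ and $|\tau(x)-u|\le1$. By~\eqref{eq:atoms}, changing $\omega_c$ therefore changes $\sum_x\mu_x(v)$ by at most $n^5|c|\,2^{2C_2dD_u-n}$. Taking $C_0=250C_2$, the sum of the squares of these bounds is at most
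$$\sum_{u\le T}n^{10}\,2^{4C_2dD_u-\kappa D_u/50}\le n^{-10}.$$
By the bounded differences inequality~\cite{McD} and a union bound over $v$, with positive probability $\sum_x\mu_x(v)\le1-\gamma/5$ for every $v$. Lemma~\ref{lem:hall} now gives a red copy of $Q_n$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to embed the cube when there is a near-clique of size almost $2^n$. We place just enough vertices outside it, and finish with the switching argument of Sauer and Spencer~\cite{SS}, which was also used in~\cite{FGMSS}.

\begin{lemma}\label{lem:final}
Let $3\le s\le n$, and suppose that~\eqref{eq:main} holds for $s-1$. Let $G$ be a two-coloured complete graph on $N=(s-1)(2^n-1)+1$ vertices with no blue $K_s$. If $G$ has a near-clique of size at least $(1-12\gamma)2^n$, then $Q_n\subset G_R$.
\end{lemma}

\begin{proof}
Suppose that there is no red cube. Choose a subset $A$ of the near-clique with $|A|=2^n-m$, where $0\le m\le12\gamma2^n$. The blue degrees inside $A$ are at most $n^{-19}2^n$.

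\begin{claim*}
For every non-empty $A'\subset A$, at least $m$ vertices outside $A$ have at least $|A'|/s$ red neighbours in $A'$.
\end{claim*}

Indeed, otherwise at least $N-|A|-m+1=(s-2)(2^n-1)+1$ vertices outside $A$ have fewer than $|A'|/s$ red neighbours in $A'$. These contain a blue $K_{s-1}$, and some vertex of $A'$ extends it to a blue $K_s$. This proves the claim.

Apply Lemma~\ref{lem:islands} with $w=n$ and $\kappa=cn$, and let $q=\lceil\ell^{3/2}\rceil$. Classify the vertices of the islands by their parity and by $\sum_iix_i \bmod q$, and let $S$ be the largest class. Then $|S|\ge2^n/(32q)\ge m$, and every vertex has at most $k=2\lceil n/q\rceil$ neighbours in $S$. The islands split $S$ into \emph{clusters} of size at most $2^{n-\kappa}$, whose neighbourhoods are disjoint.

We shall embed a set $S'$ of exactly $m$ vertices, all of the same parity as $S$, outside $A$. We embed its neighbourhood $N(S')$ inside $A$, with all edges between $S'$ and $N(S')$ red. Throughout, $|N(S')|\le2^n/4+2^n/n^2$, so the unused part $A'$ of $A$ has size at least $2^{n-1}$. If $m'$ vertices remain to be placed, then by the claim there is a set $W$ of $m'$ unused vertices outside $A$, each with at least $|A'|/s$ red neighbours in $A'$.

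While $m'\ge2^n/n^3$, we add a new cluster to $S'$, using dependent random choice~\cite{FS}. Choose $t=\lceil4nk/\kappa\rceil=O(n/q)$ vertices of $A'$ independently and uniformly, and let $W'$ be their common red neighbourhood in $W$. Then $\Ex|W'|\ge m's^{-t}=2^{n-o(n)}$. The expected number of subsets of $W'$ of size at most $k$ with fewer than $n2^{n-\kappa}$ common red neighbours in $A'$ is at most $2^{2nk}(2n2^{-\kappa})^t\le1$. Deleting one vertex from each such subset leaves, in some outcome, at least $2^{n-\kappa}$ vertices. Embed the cluster among these, and embed its at most $n2^{n-\kappa}$ neighbours greedily in $A'$.

Once $m'<2^n/n^3$, we add vertices to $S'$ one at a time. At most $2^n/4+2^n/n$ vertices lie within distance $2$ of $S'$, so some vertex of the right parity does not. Map it to a vertex of $W$, and map its $n$ neighbours to red neighbours of that vertex in $A'$.

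Now $Q_n\setminus S'$ has exactly $|A|$ vertices. Extend our map to a bijection from $Q_n\setminus S'$ to $A$ that sends as few edges as possible to blue edges. Suppose that some edge is blue. Since $N(S')$ is independent, this edge has an endpoint $x\notin S'\cup N(S')$. At least $2^{n-1}$ vertices $x'$ lie outside $S'\cup N(S')$. For all but $2n\cdot n^{-19}2^n+n+1$ of them, $x'\notin B(x,1)$, the image of $x'$ is red to the image of $N(x)$, and the image of $x$ is red to the image of $N(x')$. Swapping the images of $x$ and such a vertex $x'$ reduces the number of blue edges. This is a contradiction, so we have found a red cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C$ is large enough, then the hypothesis implies that $n$ is large and that $s^3\ell^{60}\le n$. Fix $n$ and use induction on $s$, the case $s=2$ being trivial. Let $s\ge3$, and let $G$ be a two-coloured complete graph on $(s-1)(2^n-1)+1$ vertices with no blue $K_s$. Apply Proposition~\ref{prop:structure}. If it gives a near-clique, then $Q_n\subset G_R$ by Lemma~\ref{lem:final}. If it gives a frame, then $1/s\le p\le1$, so $\ell^2\le h\le d/\ell^2$ and
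$$hd=2\ell^{35}p^3s^3\le p^2n/\ell^{20}.$$
Hence $Q_n\subset G_R$ by Proposition~\ref{prop:embed}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The first part of Theorem~\ref{thm:lower} is a routine first moment calculation. For the second we use a standard covering space argument, together with Harper's vertex-isoperimetric theorem~\cite{Ha}. The latter implies that every subset of $Q_n$ of density between $1/4$ and $1/2$ has $\Omega(2^n/\sqrt n)$ neighbours outside itself.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For~$(a)$, first let $s=11n$ and $N=s2^n$, and colour each edge of $K_N$ red independently with probability $1/8$. The expected number of red cubes is at most $N^{2^n}8^{-n2^{n-1}}=(s2^{-n/2})^{2^n}$. The expected number of blue copies of $K_s$ is at most $\big(e2^n(7/8)^{(s-1)/2}\big)^s$. Both tend to zero, so~\eqref{eq:main} fails. For larger $s$, add $s-11n$ red cliques of size $2^n-1$, each joined in blue to all other vertices.

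For~$(b)$, let $J$ be a $C_4$-free graph on $r(K_s,C_4)-1$ vertices with no independent set of size $s$. Replace each vertex by a red clique of size $m$, each edge by a red complete bipartite graph, and colour the remaining edges blue. There is no blue $K_s$, and if $m=1$ there is no red cube. So it suffices to show that a red cube forces $m=\Omega(2^n/\sqrt n)$.

A red cube gives a map $f\colon Q_n\to V(J)$, with fibres of size at most $m$, under which adjacent vertices have equal or adjacent images. Each edge of $J$ lies in a unique maximal clique, which has at most three vertices. Let $J'$ be the incidence graph between the vertices and the maximal cliques of $J$, and regard each edge of $J$ as a path of length two in $J'$. The image of a $4$-cycle of $Q_n$ has at most three distinct vertices, so it traces a closed walk inside a subtree of $J'$.

Let $\widetilde J$ be the universal cover of $J'$, which is a tree. Lift $f$ to $\widetilde J$ along monotone paths from the origin. Two such paths to the same vertex differ by a sequence of $4$-cycles, so the lift $\tilde f$ is well defined. The ends of each edge of $Q_n$ are sent to the same node, or to two nodes with a common neighbour representing a clique.

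Choose a node $z$ such that each component of $\widetilde J-z$ receives at most half of the cube. Let $S$ be the preimage of $z$ if $z$ represents a vertex of $J$, and the preimage of its at most three neighbours otherwise. Then $|S|\le3m$, and every component of $Q_n-S$ has size at most $2^{n-1}$. Either $|S|\ge2^n/4$, or some union of these components has density between $1/4$ and $1/2$. In both cases $|S|=\Omega(2^n/\sqrt n)$, as required.
\end{proof}

We finish by indicating where our upper bound loses against $s^{2+o(1)}$. Up to logarithmic factors, it needs $n\ge hd/p^2=ps^3$, which is only quadratic when $p$ is of order $1/s$. The loss occurs for denser frames. There we need $d\approx(ps)^2$, rather than $d\approx ps$, to make failures rare enough to fit inside one piece. A way of handling failures of polynomially small probability, at no extra cost, would remove this factor.

\end{document}
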